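\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Designer dynamics through a single threshold: An exact limit on the control of driven nonlinear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A driven system can sometimes be held near a desired trajectory by switching its input according to whether an observable exceeds a threshold. We determine exactly when this can be done robustly, in any dimension and for trajectories of arbitrary complexity. Every subspace of perturbations must expand in volume by fewer bits than the number of steps at which the observable responds to it. The sensor needs neither memory nor access to the rest of the state. For typical observables, and for chains of coupled circle maps that are watched and controlled at one end, the condition reduces to a total expansion of less than one bit per step. Special observables can lower this limit.
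\end{abstract}

\maketitle

External stimuli can steer nonlinear systems into regimes that they would not sustain on their own. The feedback that decides on the stimulus often has to rely on crude measurements. For instance, cardiac alternans has been suppressed by choosing between two pacing periods on the basis of one comparison per beat~\cite{Sridhar13}. It is therefore natural to ask which behaviors can be imposed on a system that is seen only through a threshold.

Classical chaos control stabilizes an unstable periodic orbit using accurate knowledge of the state~\cite{OGY}. Menon, Sridhar and Sinha~\cite{MSS} proposed instead to trap a system near any desired trajectory by threshold-based switching between two inputs. They supported this with graphical arguments and simulations for a circle map and a cardiac cell, and suggested lattices as an extension. Limits on coarse feedback come from data-rate theorems, which require the bit rate to exceed the rate of volume expansion. These cover linear systems and equilibria~\cite{Tatikonda,Nair04}, one-bit control under unbounded noise~\cite{KPRS}, and several sensors, for which one inequality is needed for each of a family of subspaces~\cite{MS05}. For aperiodic motion the relevant rate is the restoration entropy~\cite{MP19,Kawan}. The schemes that attain these limits use an encoder that reads the full state, or reconstructs it from stored analog measurements. A bare threshold sensor can do neither. Estimation and stabilization from coarse outputs have long been studied~\cite{Delchamps89,BL00,YLM}, but we know of no exact criterion for such a sensor along a general trajectory.

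In this paper we prove such a criterion. Consider the system
\begin{equation}
\begin{split}
X_{n+1}&={\cal F}_n(X_n,\Omega_n)+w_n,\\
s_n&={\rm sgn}\,[h(X_n)+e_n-r_n],
\end{split}
\end{equation}
with state $X_n\in\mathbb R^d$, scalar or vector input $\Omega_n$, scalar observable $h$, and noise $w_n,e_n$ (we set ${\rm sgn}\,0=1$). The controller sees only the bits $s_n$. From $s_0,\dots,s_{n-1}$ it sets the threshold $r_n$ and two inputs $\Omega^a_n,\Omega^b_n$. The bit $s_n$ then selects one of them.

Let $\bar X_{n+1}={\cal F}_n(\bar X_n,\bar\Omega_n)$, $n\ge0$, be the desired trajectory, and put $x_n=X_n-\bar X_n$ and $u_n=\Omega_n-\bar\Omega_n$. We call the trajectory \emph{trappable} if there is a $\kappa>0$ with the following property. For every sufficiently small $\varepsilon$, some controller keeps $|x_n|,|u_n|\le\varepsilon$ for all $n$ whenever $|x_0|$ and all $|w_n|,|e_n|$ are at most $\kappa\varepsilon$.

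We make two standing assumptions. First, the derivatives of ${\cal F}_n$ and $h$ are bounded and uniformly continuous, uniformly in $n$, in a tube of fixed radius around the trajectory. Write $A_n=\partial_X{\cal F}_n$, $B_n=\partial_\Omega{\cal F}_n$ and $c_n=Dh$ on the trajectory, and let $\Lambda\ge2$ bound their norms. For $|x_n|,|u_n|\le\varepsilon$, the equations
\begin{equation}\label{lin}
\begin{split}
x_{n+1}&=A_nx_n+B_nu_n+w_n,\\
h(X_n)&=h(\bar X_n)+c_nx_n
\end{split}
\end{equation}
then hold up to remainders of size at most $\varepsilon\,\omega(\varepsilon)$, where $\omega(\varepsilon)\downarrow0$ as $\varepsilon\downarrow0$. Second, the linearization is uniformly controllable. That is, there is an $L\ge1$ such that, from any starting time, it can be steered from any $x$ to $0$ in $L$ steps by inputs bounded by a fixed multiple of $|x|$.

Let $\Phi_{n,m}=A_{n-1}\cdots A_m$. For a subspace $V$ of dimension $j$, let $J_{n,m}(V)$ be the factor by which $\Phi_{n,m}$ multiplies $j$-dimensional volume in $V$. We call $V$ \emph{$\eta$-visible} at time $t$ if the restriction of $c_t$ to $\Phi_{t,m}V$ has norm greater than $\eta$. Let $\nu^\eta_{n,m}(V)$ count these times in $m\le t<n$. All logarithms are to base 2.

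\medskip\noindent
{\bf Theorem 1.} {\it The trajectory is trappable if and only if there are $\eta,\gamma,C>0$ such that
\begin{equation}\label{crit}
\log J_{n,m}(V)\le\nu^\eta_{n,m}(V)-\gamma(n-m)+C
\end{equation}
for all $n\ge m\ge0$ and all subspaces $V\ne0$. In that case the trap can be shrunk exponentially fast in the absence of noise. If also $\inf_n|c_{n+1}B_n|>0$, the threshold can be kept at the desired value, $r_n=h(\bar X_n)$.}
\medskip

It is useful to compare (\ref{crit}) with the total expansion rate
\begin{equation}
H=\lim_{N\to\infty}\frac1N\log\,\sup_{m,V}J_{m+N,m}(V),
\end{equation}
where $V=0$ is allowed and has $J=1$. The limit exists by subadditivity. For an orbit of a diffeomorphism, $H$ is the largest sum of positive Lyapunov exponents among the invariant measures on the orbit closure, the quantity that gives the restoration entropy~\cite{Kawan}. Since $\nu^\eta_{n,m}\le n-m$, condition (\ref{crit}) implies the data-rate bound $H<1$. We shall see that it can be strictly stronger.

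We first illustrate the theorem with the circle map
\begin{equation}\label{circle}
\theta_{n+1}=f(\theta_n)+\Omega_n,\qquad f(\theta)=\theta-\frac{k}{2\pi}\sin2\pi\theta,
\end{equation}
with $h=\theta$. (The factor $1/2\pi$, omitted in Ref.~\cite{MSS}, makes the map invertible for $0\le k\le1$.) Any sequence $\bar\theta_n$ is a trajectory for a suitable $\bar\Omega_n$. The only nonzero subspace is always visible, so (\ref{crit}) is equivalent to $H<1$. As $|f'|\le1+k$, every sequence is trappable when $k<1$. At $k=1$ the slope equals 2 only at $\theta=1/2$ (mod 1). The exceptions are then precisely the sequences that stay arbitrarily close to this point for arbitrarily long stretches.

To prove that (\ref{crit}) is necessary, we adapt the Brunn--Minkowski argument used for data-rate theorems~\cite{Nair07}. Take $\kappa\le1$, choose $\varepsilon$ with $\omega(\varepsilon)\le\kappa/2$, and fix a trapping controller. Half of the permitted noise suffices to cancel the remainders in (\ref{lin}). The controller therefore also traps the linear system under noise of size $\kappa\varepsilon/2$.

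Fix $m<n$ and a $j$-dimensional $V$ with $J_{n,m}(V)>0$. Put $V_t=\Phi_{t,m}V$ and $\eta=\kappa/4$. We construct convex sets $S_t$, each lying in a translate of $V_t$, whose points can all be reached at time $t$ with the same history of bits. Each $S_t$ lies in the $\varepsilon$-ball. Varying $w_{m-1}$, or $x_0$ if $m=0$, gives for $S_m$ a $j$-dimensional ball of radius $\kappa\varepsilon/2$.

Given $S_t$, there are two cases. If $V$ is not $\eta$-visible at $t$, then $c_tx$ varies by at most $\kappa\varepsilon/2$ on $S_t$. The error $e_t$ can then make all of $S_t$ yield the same bit, and we put $\nu_t=0$. Otherwise we keep the side of the threshold with the larger volume and put $\nu_t=1$. The retained points all receive the same input. We obtain $S_{t+1}$ by applying the dynamics and adding a noise ball of radius $\kappa\varepsilon/2$ in $V_{t+1}$.

Let $\varrho_t\le\varepsilon$ be the radius of a $j$-ball with the same volume as $S_t$. The Brunn--Minkowski inequality gives
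\begin{equation}
\varrho_{t+1}\ge\big[2^{-\nu_t}J_{t+1,t}(V_t)\big]^{1/j}\varrho_t+\kappa\varepsilon/2 .
\end{equation}
The last term is at least $\kappa\varrho_{t+1}/2$. Moving it to the left and multiplying over $t$, we find
\[
2^{-\nu^\eta_{n,m}(V)}J_{n,m}(V)\le(2/\kappa)^j(1-\kappa/2)^{j(n-m)} .
\]
This proves (\ref{crit}) with $\gamma=-\log(1-\kappa/2)$ and $C=d\log(2/\kappa)$.

A standard volume count also shows that the irregular switching seen in Ref.~\cite{MSS} is unavoidable when $H>0$. Let $S_m$ evolve linearly with no further noise. The points that share a word $s_m\cdots s_{n-1}$ are sent into the $\varepsilon$-ball by a single affine map, so at least $(\kappa/2)^dJ_{n,m}(V)$ words occur. Hence the switching sequences of any trapping controller have topological entropy at least $H$.

We now turn to sufficiency. The difficulty is that the controller can move the hyperplane on which the sensor cuts the set of possible states, but cannot turn it. Halving the volume of that set need not halve its length, and the bound (\ref{crit}) leaves no constant fraction of a bit to waste. As in contextual search~\cite{LPV,PLS}, we keep track of volumes of every dimension. We halve all the relevant ones at once, up to a factor that stays bounded over many steps, by using weights of the kind introduced for ``specialist'' experts~\cite{FSSW}.

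A \emph{box} is a set $Q=\{\sum_iy_ib_i:|y_i|\le a_i\}$, where the $b_i$ are orthonormal and $a_1\ge\dots\ge a_d\ge a_{d+1}=0$. For a constant $g\in(0,1)$ to be chosen, we call it a \emph{$\delta$-box} if
\begin{equation}\label{box}
a_1\cdots a_j\le p_j\equiv\delta^jg^{j(j-1)/2},\qquad j=1,\dots,d .
\end{equation}
Any compact set $Z$ lies in a box with
\begin{equation}\label{greedy}
a_1\cdots a_j\le W_j(Z)\equiv\max_{v_1,\dots,v_j\in Z}|v_1\wedge\dots\wedge v_j| .
\end{equation}
To see this, choose in turn a point of $Z$ at the largest distance $a_i$ from ${\rm span}(b_1,\dots,b_{i-1})$, and let $b_i$ be its Gram--Schmidt direction (any orthogonal direction if $a_i=0$).

\medskip\noindent
{\bf Lemma.} {\it Assume (\ref{crit}). There are constants $T,g,D,\kappa'>0$ such that the following holds for all $m$ and all sufficiently small $\delta$. If $x_m$ lies in a known $\delta$-box and the noise is at most $\kappa'\delta$, the controller can keep $|x_t|,|u_t|\le D\delta$ for $m\le t<m+T$ and place $x_{m+T}$ in a known $(\delta/2)$-box. If $\inf_n|c_{n+1}B_n|>0$, it can do so with $r_t=h(\bar X_t)$.}
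\medskip

The lemma completes the proof of Theorem 1. The ball of radius $g^d\delta$ lies in a $\delta$-box, and every $(\delta/2)$-box is a $\delta$-box. Repeated use of the lemma with $\delta=\varepsilon/D$ thus gives a trap with $\kappa=\min(\kappa',g^d)/D$. Without noise we may halve $\delta$ every $T$ steps.

To prove the lemma, put $K=4^dd!$ and choose an integer $T>L$ with
\begin{equation}\label{T}
2dK\,2^{C+L-\gamma T}\le2^{-d}/3 .
\end{equation}
The number $M=\Lambda^{Td}$ bounds the norms of $\Phi_{t,m}$ and its exterior powers for $t\le m+T$. It also bounds the norm of $\ell_t=c_t\Phi_{t,m}$ for $t<m+T$. Set
\[
\tau=\frac{2^{-d}}{3MK},\qquad\beta=\frac{\eta\,2^{-\gamma T}}{M},\qquad\alpha=\frac{2^{-T}}{T}.
\]
Choose first $g$ and then $\xi\in(0,1)$ so small that
\begin{gather}
g\le\tau^3,\qquad \frac{dMg}{\beta\tau^2}\le\alpha,\qquad\frac{\sqrt d\,\xi}{\beta\tau g^{d-1}}\le\alpha,\label{gxi}\\
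d\,(3\sqrt dM)^d\,\xi\le2^{-d}g^{d^2}/3 .\label{xi}
\end{gather}

Let $Q$ be the given box. Call $j$ \emph{critical} if $a_1\cdots a_j>\tau p_j$. Comparing this with (\ref{box}) for $j-1$ and $j+1$ gives $a_j\ge\tau\delta g^{j-1}$ and $a_{j+1}\le\delta g^j/\tau$. Every critical $j$ therefore marks a gap in the shape of the box:
\begin{equation}\label{gap}
a_j\ge\tau\delta g^{d-1},\qquad a_{j+1}/a_j\le g/\tau^2 .
\end{equation}
Let $P_j$ be the orthogonal projection onto $U_j={\rm span}(b_1,\dots,b_j)$.

The controller uses the bits at the \emph{sensing times} $m<t\le m+T-L$. It ignores the other $L$ bits of the window, at which it sets $r_t=h(\bar X_t)$. A critical $j$ is \emph{active} at a sensing time $t$ if the restriction of $\ell_t$ to $U_j$ has norm at least $\beta$. For each critical $j$ the controller stores a convex set $G_j\subset U_j$, initially $P_jQ$, and the number $n_j$ of times that $j$ has been active so far. We write $|G_j|$ for the volume of $G_j$ divided by that of $P_jQ$.

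At a sensing time $t$, give $G_j$ the mass $2^{n_j}|G_j|$, spread uniformly, for each active $j$. Let $\rho_t$ be a median of $\ell_t$ under the sum of these measures, or $0$ if the sum vanishes. The distribution of $\ell_t$ has no atoms, so $\rho_t$ divides the mass exactly in half. Also $|\rho_t|\le\sqrt dM\delta$. The threshold is
\begin{equation}
r_t=h(\bar X_t)+c_tz_t+\rho_t,
\end{equation}
where $z_m=0$ and $z_{t+1}=A_tz_t+B_tu_t$. After reading $s_t$, the controller increases $n_j$ by one for each active $j$, and intersects $G_j$ with the half-space
\begin{equation}\label{cut}
s_t(\ell_ty-\rho_t)\ge-\zeta_j,\qquad\zeta_j=\sqrt dMa_{j+1}+\xi\delta .
\end{equation}

If the threshold may be moved, we take $u_{t-1}=0$ for each sensing time $t$. If it must stay at $h(\bar X_t)$, we take the $u_{t-1}$ of least norm that makes $c_tz_t=-\rho_t$. This is causal, because $\rho_t$ depends only on the bits up to $s_{t-1}$. After the last sensing time, let
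\[
S=\{y\in Q:\ P_jy\in G_j\text{ for all critical }j\},
\]
and pick $\hat y\in S$ (or $\hat y=0$ if $S$ is empty). With $\Phi=\Phi_{m+T,m}$, the last $L$ inputs are chosen, by controllability, so that $\Phi\hat y+z_{m+T}=0$.

We check that the true state survives the cuts. Whatever the bits, $u_t$, $z_t$ and $\Phi_{t,m}x_m$ have norm at most $D_1\delta$, where $D_1$ depends only on $T$ and the standing assumptions. Put $D=2D_1+1$, and take $\kappa'$ and $\delta$ so small that
\[
(\Lambda TM+1)\,[\kappa'+D\,\omega(D\delta)]\le\xi .
\]
Induction on $t$ in (\ref{lin}) gives $|x_t-\Phi_{t,m}x_m-z_t|\le\xi\delta$, and hence $|x_t|\le D\delta$. It also shows that, at sensing times, $h(X_t)+e_t-r_t$ is within $\xi\delta$ of $\ell_tx_m-\rho_t$. Since $|\ell_t(x_m-P_jx_m)|\le\sqrt dMa_{j+1}$, the point $P_jx_m$ satisfies (\ref{cut}). Thus $x_m\in S$, and $x_{m+T}$ lies in the known set
\begin{equation}
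Z=\Phi(S-\hat y)+\{v:|v|\le\xi\delta\}.
\end{equation}

Next we bound the volumes of the $G_j$. If $j$ is active, then $|\ell_tb_i|\ge\beta/\sqrt d$ for some $i\le j$. By (\ref{gap}) and (\ref{gxi}), the slab that the tolerance $\zeta_j$ adds to the half-space occupies a fraction at most $\sqrt d\,\zeta_j/(2\beta a_j)\le\alpha$ of $P_jQ$. Consider the sum over critical indices
\begin{equation}
\Psi=\sum_j2^{n_j}|G_j| ,
\end{equation}
which starts at a value of at most $d$. Without the slabs, a step would leave $\Psi$ unchanged for either value of the bit, since the active weights double while their combined mass is halved. The slabs add at most $d\,2^T\alpha=d/T$ per step. At the end, therefore,
\begin{equation}\label{half}
|G_j|\le2d\,2^{-n_j}\quad\text{for every critical }j .
\end{equation}

These halvings compensate for the expansion $J=J_{m+T,m}(U_j)$, in the sense that
\begin{equation}\label{pay}
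2^{-n_j}J\le2^{C+L-\gamma T}.
\end{equation}
This is clear if $J\le2^{-\gamma T}$. Otherwise the least singular value of $\Phi_{t,m}$ on $U_j$ is at least $J/\Lambda^{jT}\ge2^{-\gamma T}/M$ throughout the window. Then $j$ is active at every sensing time at which $U_j$ is $\eta$-visible. So $n_j\ge\nu^\eta_{m+T,m}(U_j)-L$, and (\ref{pay}) follows from (\ref{crit}).

It remains to estimate $W_j(Z)$. Take $v_1,\dots,v_j\in S-\hat y\subset2Q$ and expand $v_1\wedge\dots\wedge v_j=\sum_I\Delta_Ib_I$ in the orthonormal basis of $j$-fold wedge products of the $b_i$. There are at most $2^d$ terms, and $|\Delta_I|\le j!\,2^j\prod_{i\in I}a_i$. If $j$ is not critical, it follows that
\[
|\Phi v_1\wedge\dots\wedge\Phi v_j|\le MK\tau p_j=2^{-d}p_j/3 .
\]
If $j$ is critical, the terms with $I\ne\{1,\dots,j\}$ contribute at most $MKp_j\,a_{j+1}/a_j\le2^{-d}p_j/3$, by (\ref{gap}) and (\ref{gxi}). The remaining coefficient is, up to sign, $j!$ times the volume of a simplex with vertices in the convex set $G_j$. It is thus at most $Kp_j|G_j|$. By (\ref{half}), (\ref{pay}) and (\ref{T}), its term contributes at most $JKp_j|G_j|\le2^{-d}p_j/3$.

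Finally, $|\Phi v_i|\le2\sqrt dM\delta$. Displacing each $\Phi v_i$ by at most $\xi\delta$ changes the wedge product by at most $d(3\sqrt dM)^d\xi\delta^j$, which is at most $2^{-d}p_j/3$ by (\ref{xi}). In all cases $W_j(Z)\le2^{-d}p_j\le2^{-j}p_j$. By (\ref{greedy}), $Z$ lies in a $(\delta/2)$-box. This proves the lemma and Theorem 1.

For applications it is convenient to express (\ref{crit}) through invariant measures, by a familiar compactness argument (cf.\ Ref.~\cite{Schreiber}). Suppose that $A_n$ and $c_n$ are the values of continuous functions $A$ and $c$ along a dense orbit of a continuous map $\psi$ of a compact metric space $\Sigma$, with $A$ invertible. If the $A_n^{-1}$ are bounded, the closure of the shifts of the sequence $(A_n,c_n)$ is such a space. Let $\mu$ be a probability measure on pairs $(X,V)$, with $X\in\Sigma$ and $V\ne0$, that is invariant under $(X,V)\mapsto(\psi X,A(X)V)$. Its \emph{growth} $\chi(\mu)$ is the mean logarithm of the volume expansion of $A(X)$ on $V$. Its \emph{visibility} $\phi(\mu)$ is the probability that $c(X)$ does not vanish on $V$. We claim that (\ref{crit}) is equivalent to
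\begin{equation}\label{erg}
\chi(\mu)<\phi(\mu)\quad\text{for every ergodic }\mu .
\end{equation}

Indeed, (\ref{crit}) extends by continuity to all orbits in $\Sigma$ if we count the times at which the norm is at least $\eta$. Integrating it and letting $n-m\to\infty$ gives $\chi\le\phi-\gamma$. Conversely, suppose that (\ref{crit}) fails. For each integer $i$, choose an orbit segment that violates it with $\eta=\gamma=1/i$ and $C=i$. The lengths of these segments diverge, so their empirical measures have an invariant limit point $\mu$. For each $\eta>0$ the set on which $\|c|_V\|>\eta$ is open, and so its $\mu$-measure is at most $\chi(\mu)$. Hence $\phi(\mu)\le\chi(\mu)$, and the same holds for some ergodic component of $\mu$. This proves the claim. Note also that $\chi(\mu)\le H$ always.

The resulting limit can be lower than the data-rate bound. In the plane, take ${\cal F}(X,\Omega)={\rm diag}(a,1/2)X+\Omega$ with $a>1$, and let $h$ be the product of the two coordinates. Let $\bar X_n$ alternate between $(0,1)$ and $(1,0)$. Then $c_n$ alternates between $(1,0)$ and $(0,1)$, so any two consecutive analog readings determine the linearized state. The bound $H<1$ allows $a<2$. However, the three ergodic measures live on the first axis, the second axis and the whole plane, with $(\chi,\phi)=(\log a,1/2)$, $(-1,1/2)$ and $(\log a-1,1)$. The trajectory is trappable if and only if $a<\sqrt2$.

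Such losses do not occur for typical observables. The next result, and the interpolation argument in its proof, are modeled on the embedding theorems of Refs.~\cite{Takens,SYC}.

\medskip\noindent
{\bf Theorem 2.} {\it Let ${\cal F}$ and $\bar\Omega$ be independent of $n$, and let $F={\cal F}(\cdot,\bar\Omega)$ be a $C^2$ diffeomorphism with a compact invariant set $\Gamma$. Suppose that $\Gamma$ has at most countably many periodic points, each with distinct multipliers. Let $h=h_0+h_1$, where $h_0$ is any $C^2$ function. For Lebesgue-almost every polynomial $h_1$ of degree less than $4d$, an orbit in $\Gamma$ that satisfies the standing assumptions is trappable if and only if $H<1$.}
\medskip

To prove this, take $2d$ distinct points $Y_i$ and nonzero vectors $v_i$. The polynomials $\langle v_i,Y-Y_i\rangle\prod_{l\ne i}|Y-Y_l|^2$ show that the numbers $Dh(Y_i)v_i$ can be varied independently by varying $h_1$. Now fix $2d$ distinct times $t_i$. Consider the triples $(h_1,X,v)$, with $|v|=1$ and the points $F^{t_i}X$ distinct, for which
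\[
Dh(F^{t_i}X)\,DF^{t_i}(X)v=0,\qquad i=1,\dots,2d .
\]
They form a $C^1$ manifold of codimension $2d$, while $(X,v)$ has only $2d-1$ dimensions. The $h_1$ that occur therefore form a null set. Taking a countable union over the times, we conclude that for almost every $h_1$ no tangent vector along a nonperiodic orbit is annihilated by $Dh$ more than $2d-1$ times. After discarding another null set, $Dh$ also annihilates no eigenvector of the return map at any periodic point of $\Gamma$.

Assume $H<1$, let $\Sigma$ be the orbit closure, and let $\mu$ be ergodic. If periodic points carry no mass, Poincar\'e recurrence forces $\phi(\mu)=1>H\ge\chi(\mu)$. Otherwise $\mu$ lies over a single periodic orbit, of period $N$. For a point $X$ of that orbit, the conditional measure $\mu_X$ on subspaces is invariant under $R=DF^N(X)$. Let $E_\lambda$, of dimension $d_\lambda$, be the real spectral subspace of $R$ for the eigenvalues of modulus $\lambda$.

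Almost every $V$ is the direct sum of the spaces $V\cap E_\lambda$. To see this, split the spectrum at any modulus into a slow and a fast part. Under iteration of $R$, the intersection of $V$ with the slow subspace stays slow, while any complement of it in $V$ approaches the fast subspace. Every limit point of $R^nV$ therefore splits into a slow and a fast part, and by recurrence so does almost every $V$.

Write $j_\lambda$ for the mean of $\dim(V\cap E_\lambda)$ under $\mu_X$. The splitting gives $N\chi(\mu)=\sum_\lambda j_\lambda\log\lambda$. Since $c=Dh(X)$ annihilates no eigenvector, the functionals $c,cR,\dots,cR^{d_\lambda-1}$ form a basis of the dual of $E_\lambda$. At least $\dim(V\cap E_\lambda)$ of them are thus nonzero on $V$. By invariance, $j_\lambda\le d_\lambda\phi_X$, where $\phi_X=\mu_X\{c|_V\ne0\}$. In particular $\phi_X>0$, and
\[
N\chi(\mu)\le\phi_X\sum_{\lambda>1}d_\lambda\log\lambda\le\phi_XNH<N\phi_X .
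\]
Averaging over $X$ gives (\ref{erg}). Since $H<1$ is always necessary, Theorem 2 follows.

Finally, we treat a spatially extended system of the kind suggested in Ref.~\cite{MSS}, with a specified observable. Consider a chain of $d\ge2$ circle maps with real-valued phases,
\begin{equation}
\theta^i_{n+1}=\sum_l{\cal C}_{il}\,f(\theta^l_n)+\Omega^i_n ,
\end{equation}
where $f$ is as in (\ref{circle}) with $0\le k<1$. The coupling matrix ${\cal C}$ is tridiagonal, with unit row sums and nearest-neighbor entries $\sigma\in(0,1/4)$. Any spatiotemporal pattern $\bar\theta^i_n$ is a trajectory for a suitable open-loop drive $\bar\Omega^i_n$. We allow feedback to change only $\Omega^1_n$, and to observe only $h=\theta^1$.

\medskip\noindent
{\bf Theorem 3.} {\it For a chain of any length, a pattern is trappable if and only if $H<1$. The controller then needs to know only whether $\theta^1_n$ is above or below $\bar\theta^1_n$.}
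\medskip

Here $A_n={\cal C}\,{\rm diag}[f'(\bar\theta^i_n)]$, with $1-k\le f'\le1+k$. The responses to $d$ successive inputs form a triangular matrix whose diagonal entries are at least $[\sigma(1-k)]^{d-1}$. This gives uniform controllability, and $c_{n+1}B_n=1$.

We use three facts about oscillatory matrices~\cite{GK,Ando}, in the manner of the sign-counting argument of Ref.~\cite{Smillie}. First, a strictly diagonally dominant tridiagonal matrix whose three diagonals are positive is oscillatory, and so is its product with a positive diagonal matrix. Second, a product $\Phi$ of $d-1$ or more oscillatory $d\times d$ matrices has all its minors positive. Third, such a $\Phi$ satisfies $S^+(\Phi v)\le S^-(v)$ for $v\ne0$. Here $S^-$ counts the sign changes in a vector after its zeros are deleted, and $S^+$ is the largest count obtainable by giving signs to the zeros.

If the first component of $v\ne0$ vanishes, then $S^-(v)\le S^+(v)-1$. Hence $S^+$ drops by at least one between any two zeros of the first component that are at least $d-1$ steps apart. A nonzero perturbation can therefore vanish at the first site only finitely often. The same is true for every limit of shifts of $(A_n)$, since these consist of matrices of the same form. By recurrence $\phi(\mu)=1$ for every invariant $\mu$, and Theorem 3 follows from (\ref{erg}) and Theorem 1.

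As $\|{\cal C}\|\le1$, no volume grows in one step by more than the factor $\prod_i\max\{1,f'(\bar\theta^i_n)\}$. If at most one site at a time has $f'>1$, then $H\le\log(1+k)<1$. An unstable defect can thus be held on any prescribed path along a chain of any length, using one threshold at its end.

This paper turns the proposal of trapping a system around any desired trajectory into an exact criterion, valid in every dimension. It also shows that a memoryless threshold typically reaches the same limit as an encoder that knows the whole state. The price is that the controller, unlike the rule of Ref.~\cite{MSS}, must know the linearization along the trajectory and adapt its two inputs to past bits. The results are local, and the noise margin $\kappa$ supplied by the proof is very small for large $d$ or near the limit. Finding the best margin remains open, as does the limit for a threshold fixed at $h(\bar X_n)$ when the input reaches the observable only after a delay.

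\begin{thebibliography}{99}
\bibitem{Sridhar13} S. Sridhar, D.-M. Le, Y.-C. Mi, S. Sinha, P.-Y. Lai and C. K. Chan, Phys. Rev. E {\bf 87}, 042712 (2013).
\bibitem{OGY} E. Ott, C. Grebogi and J. A. Yorke, Phys. Rev. Lett. {\bf 64}, 1196 (1990).
\bibitem{MSS} S. N. Menon, S. Sridhar and S. Sinha, arXiv:1512.02032.
\bibitem{Tatikonda} S. Tatikonda and S. Mitter, IEEE Trans. Autom. Control {\bf 49}, 1056 (2004).
\bibitem{Nair04} G. N. Nair, R. J. Evans, I. M. Y. Mareels and W. Moran, IEEE Trans. Autom. Control {\bf 49}, 1585 (2004).
\bibitem{KPRS} V. Kostina, Y. Peres, G. Ranade and M. Sellke, arXiv:1807.07686.
\bibitem{MS05} A. S. Matveev and A. V. Savkin, SIAM J. Control Optim. {\bf 44}, 584 (2005).
\bibitem{MP19} A. S. Matveev and A. Y. Pogromsky, Automatica {\bf 103}, 189 (2019).
\bibitem{Kawan} C. Kawan, arXiv:1811.11607; C. Kawan, A. Matveev and A. Pogromsky, arXiv:2005.02112.
\bibitem{Delchamps89} D. F. Delchamps, Syst. Control Lett. {\bf 13}, 365 (1989).
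\bibitem{BL00} R. W. Brockett and D. Liberzon, IEEE Trans. Autom. Control {\bf 45}, 1279 (2000).
\bibitem{YLM} E. Yuceel, D. Liberzon and S. Mitra, arXiv:2602.06191.
\bibitem{Nair07} G. N. Nair, F. Fagnani, S. Zampieri and R. J. Evans, Proc. IEEE {\bf 95}, 108 (2007).
\bibitem{LPV} I. Lobel, R. Paes Leme and A. Vladu, arXiv:1611.00829.
\bibitem{PLS} R. Paes Leme and J. Schneider, arXiv:1804.03195.
\bibitem{FSSW} Y. Freund, R. E. Schapire, Y. Singer and M. K. Warmuth, in {\it Proc. 29th ACM Symposium on Theory of Computing} (1997), p. 334.
\bibitem{Schreiber} S. J. Schreiber, J. Differential Equations {\bf 148}, 334 (1998).
\bibitem{Takens} F. Takens, in {\it Lecture Notes in Mathematics}, Vol. 898 (Springer, 1981), p. 366.
\bibitem{SYC} T. Sauer, J. A. Yorke and M. Casdagli, J. Stat. Phys. {\bf 65}, 579 (1991).
\bibitem{GK} F. R. Gantmacher and M. G. Krein, {\it Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems} (AMS Chelsea, 2002).
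\bibitem{Ando} T. Ando, Linear Algebra Appl. {\bf 90}, 165 (1987).
\bibitem{Smillie} J. Smillie, SIAM J. Math. Anal. {\bf 15}, 530 (1984).
\end{thebibliography}

\end{document}
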